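\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NB}{\overline{\mathbb{N}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathrm{Aut}}
\newcommand{\vol}{\mathrm{vol}}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{.2cm}{\baselineskip}{-.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\newenvironment{proof}{\par\medskip\noindent{\em Proof.} }{\hfill$\square$\par\medbreak}

\begin{document}
\title{On the exactness of bundles of connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reduced $C^*$-algebras of a continuous family of locally compact groups need not form a continuous field. This failure is behind the Higson--Lafforgue--Skandalis counterexamples to the Baum--Connes conjecture for groupoids. Continuity is known at amenable fibers. We prove that it holds at every fiber whose group of components is amenable, in particular at every connected fiber. No assumption is made on the other fibers, and no smooth structure is needed. It follows that a bundle of such groups is an exact groupoid with nuclear reduced $C^*$-algebra. The proof rests on a rigidity theorem: the non-compact semisimple part of a limit of locally compact groups is detected by linear representations of the approximating groups.
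\end{abstract}

\tableofcontents

\section*{Introduction}

A bundle of groups is a locally compact groupoid $G$ over a space $X$ whose source and target maps coincide. Equivalently, it is a family of locally compact groups $G_x$ varying continuously with $x$. Contractions of Lie groups are of this form. So are a convergent sequence of marked groups, the family of closed subgroups of a given group, and a sequence of finite cyclic groups converging to the circle. The last example shows that neither dimension nor connectedness need be preserved in a limit.

A compactly supported continuous function $f$ on $G$ defines a convolution operator on each $L^2(G_x)$, with norm $\|f_x\|_r$. This norm is lower semicontinuous in $x$. We are concerned with the problem of when it is continuous, that is, when the algebras $C^*_r(G_x)$ form a continuous field. Continuity for all $f$ is equivalent to inner exactness of $G$; see \cite[\S8]{AD2}.

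Landsman and Ramazan \cite{LR}, using results of Blanchard \cite{Bl}, proved continuity at every amenable fiber. Higson, Lafforgue and Skandalis \cite{HLS} showed that it can fail at a non-amenable discrete fiber, and deduced counterexamples to the Baum--Connes conjecture. In the \'etale setting, Stoiber \cite{St} has recently obtained continuity under a rapid decay hypothesis. These results leave open what happens at a connected non-amenable fiber, such as $\mathrm{SL}_2(\RR)$ or $\mathrm{SL}_3(\RR)\ltimes\RR^3$. A single connected group behaves well: its reduced $C^*$-algebra is nuclear by Connes \cite{Co}, and the group is exact by Kirchberg and Wassermann \cite{KW}. Both theorems hold for every group $H$ for which $H/H^\circ$ is amenable, where $H^\circ$ is the identity component.

In this paper we settle the continuity problem for this same class of groups. We show that $\|f_x\|_r$ is continuous at every point $x$ for which $G_x/G_x^\circ$ is amenable, and that upper semicontinuity holds there with arbitrary coefficients (Theorem 6.4). As a consequence, the theorems of Connes and of Kirchberg--Wassermann hold in families (Corollary 7.1). Without any hypothesis on the fibers, a limit of tempered representations is always tempered on the identity component of the limit group (Theorem 6.5). We make no claim about the Baum--Connes conjecture itself.

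For a smooth bundle of Lie groups, the adjoint representation is a continuous homomorphism to a general linear group, and the argument of \S6 applies to it directly. In general there is no such representation. The fibers near a connected one may be discrete or infinite-dimensional, and their Lie algebras need not converge to that of the limit. The main work is therefore to produce a substitute (Theorem 5.2). It uses Gleason's estimates for the escape norm, in the uniform form found by Breuillard, Green and Tao \cite{BGT} for finite approximate groups and extended by Carolino \cite{Ca} to locally compact ones. The results of \S3 and \S4 are variants of theirs; we give direct proofs of what we need.

The paper has three parts. The first fixes notation and collects some facts about amenability of connected groups. The second is about limits of groups and involves no operator algebras. The third contains the continuity theorem and its consequences.

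\part{Preliminaries}

\section{Bundles of groups}

Groups and groupoids are locally compact, Hausdorff and second countable. Homomorphisms are continuous, and $[g,h]=g^{-1}h^{-1}gh$.

\subsection{Bundles.}
A \emph{bundle of groups} is a groupoid $p:G\to X$ with source and target $p$, equipped with a Haar system. This is a family of left Haar measures $\mu_x$ on the fibers such that $x\mapsto\int f\,d\mu_x$ is continuous for $f\in C_c(G)$. It follows that $p$ is open, so products of open subsets of $G$ are open. We write $U_x=U\cap G_x$ for $U\subset G$. Powers $U^n$ are formed fiberwise.

\subsection{Crossed products.}
Let $A$ be a separable $G$-algebra, that is, a $C_0(X)$-algebra with a continuous action of the groups $G_x$ on the fibers $A_x$. A compactly supported continuous section $f\in C_c(G,A)$ restricts to $f_x\in C_c(G_x,A_x)$. Let $\|f_x\|_r$ be its norm in $A_x\rtimes_rG_x$. The completion of $C_c(G,A)$ for $\sup_x\|f_x\|_r$ is the $C_0(X)$-algebra $A\rtimes_rG$. For $A=C_0(X)$ it is denoted $C^*_r(G)$.

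The norm of $f$ in the fiber of $A\rtimes_rG$ at $x$ is $\inf_O\sup_{y\in O}\|f_y\|_r$, where $O$ ranges over the neighborhoods of $x$. Hence this fiber is $A_x\rtimes_rG_x$ if and only if $y\mapsto\|f_y\|_r$ is upper semicontinuous at $x$ for every $f$. For $A=C_0(X)$ this function is lower semicontinuous, being a supremum of absolute values of continuous matrix coefficients.

\subsection{Sequences.}
Continuity can be tested on sequences, so we will mostly work over $\NB=\mathbb N\cup\{\infty\}$. Closed subgroups $N_k\subset G_k$ \emph{converge} to $N\subset G_\infty$ if every element of $N$ is the limit of a sequence $g_k\in N_k$, and every cluster point of every such sequence lies in $N$. Any sequence of closed subgroups has a convergent subsequence. The limit is a closed subgroup, and it is normal if the $N_k$ are. We pass to subsequences without changing notation.

Over $\NB$, the measures $\mu_k(Q_k)$ are bounded above if $Q$ is relatively compact. They are bounded away from zero if $Q$ is a neighborhood of the unit section.

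Suppose that $Q$ has both properties and is open and symmetric. Then there is a $K$, independent of $k$, such that $Q_k^2$ is covered by $K$ left translates of $Q_k$. To see this, choose a symmetric neighborhood $P$ of the unit section with $P^2\subset Q$, and take a maximal disjoint family of sets $gP_k$ with $g\in Q_k^2$.

The union $\bigcup_nQ^n$ is an open subbundle of $G$. If it equals $G$, we call $G$ \emph{compactly generated}. Every compact subset then lies in some $Q^n$.

\section{Amenability of the identity component}

We use the following classical facts \cite{MZ,Pa,Tao}. A group without small subgroups is a Lie group. Every group has an open subgroup $H'$ with a compact normal subgroup $C$ such that $H'/C$ is a connected Lie group. A connected Lie group is amenable if and only if its Lie algebra has no subalgebra isomorphic to $\mathfrak{sl}_2(\RR)$. The quotient of a connected group by its amenable radical is a semisimple Lie group with trivial center and no compact factors.

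Let $\Sigma$ be the universal cover of $\mathrm{SL}_2(\RR)$. It is perfect, its proper closed normal subgroups are central, and it has no non-trivial homomorphism to a compact group.

\subsection{Lemma.}
\emph{$H^\circ$ is amenable if and only if every homomorphism $\Sigma\to H$ is trivial.}

\begin{proof}
By Iwasawa's local splitting theorem, there are a compact normal subgroup $C\subset H^\circ$, a simply connected Lie group $\Lambda$, and a homomorphism $\Lambda\to H^\circ$ such that $\Lambda\to H^\circ/C$ is a covering. If $H^\circ$ is not amenable, a copy of $\mathfrak{sl}_2(\RR)$ in the Lie algebra of $\Lambda$ gives a non-trivial homomorphism. If $H^\circ$ is amenable, a homomorphism from $\Sigma$ is trivial modulo $C$, and hence trivial.
\end{proof}

\subsection{Lemma.}
\emph{Let $\iota:\Sigma\to H$ be a homomorphism, and let $\sigma=\iota(s)$ with $s$ non-central. Then $\sigma$ has a neighborhood $W$ with the following property. If $N\subset H$ is a closed normal subgroup and $[g,\iota(\Sigma)]\subset N$ for some $g\in W$, then $\iota(\Sigma)\subset N$. In particular, this conclusion holds if $N$ meets $W$.}

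\begin{proof}
Choose $H'$ and $C$ as above, and let $\mathfrak h$ be the Lie algebra of $H'/C$. It has finitely many non-abelian simple quotients. Consider those in which the image of $\mathfrak{sl}_2(\RR)$ is non-zero. In none of them does $\mathrm{Ad}\,\sigma$ fix this image pointwise. Let $W$ be the open set of all $g\in H'$ with the same property.

Let $N$ and $g$ be as in the statement, and let $\mathfrak n$ be the Lie algebra of $(N\cap H')C/C$. Then $\mathrm{Ad}\,g$ fixes the image of $\mathfrak{sl}_2(\RR)$ in $\mathfrak h/\mathfrak n$ pointwise. If this image were non-zero, it would be non-zero in some simple quotient of $\mathfrak h/\mathfrak n$, contradicting $g\in W$. So $\iota(\Sigma)\subset(N\cap H')C$. This group is compact modulo $N\cap H'$, so $\iota(\Sigma)\subset N$.
\end{proof}

\part{Limits of locally compact groups}

Throughout this part, $G$ is a bundle of groups over $\NB$. All constants are independent of $k$, and we discard finitely many $k$ whenever convenient.

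\section{The escape norm}

\subsection{Choice of a neighborhood.}
Choose an open subgroup $G'\subset G_\infty$ and a compact normal subgroup $C$ of $G'$ with Lie quotient. There is a relatively compact open symmetric set $U\subset G$, containing $C$ and the unit section, such that $\overline U_\infty\subset G'$ and every subgroup of $G_\infty$ contained in $\overline U^8$ lies in $C$. It has the following trapping property.

\medskip\noindent
(T) \emph{For each open $O\subset G$ containing $C$ there is an $N$ such that, for large $k$ and $g\in G_k$, the condition $g,g^2,\dots,g^N\in\overline U^8$ implies $g\in O$.}
\medskip

Indeed, a sequence of counterexamples with $k,N\to\infty$ would cluster at an element of $G_\infty\setminus C$ with all its powers in $\overline U^8$. Let $N_0$ be the constant for $O=U$.

For $g\in G_k$ put $|g|=1/n$, where $n$ is the least positive integer with $g^n\notin U$. Put $|g|=0$ if there is no such integer. Thus $|g^{-1}|=|g|\le1$, and $|g|<1$ if and only if $g\in U$. By (T),
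\begin{equation}\label{esc}
|g|=1/n\quad\Longrightarrow\quad g^j\notin\overline U^8\ \text{ for some }1\le j\le N_0n .
\end{equation}

\subsection{Proposition.}
\emph{There is a constant $c\geq1$ such that, in every $G_k$ with $k$ large,}
\begin{itemize}
\item[(i)] $|y^{-1}gy|\le c|g|$ \emph{for $y\in U^3$;}
\item[(ii)] $|g_1\cdots g_n|\le c\,(|g_1|+\dots+|g_n|)$\emph{;}
\item[(iii)] $|[g,h]|\le c\,|g|\,|h|$ \emph{for $g,h\in U$.}
\end{itemize}

\begin{proof}
We follow Gleason's method as in \cite{BGT,Tao}. If $(y^{-1}gy)^j\notin\overline U^8$ with $y\in U^3$, then $g^j\notin U$. So (\ref{esc}) gives (i), with constant $N_0$. For the rest we may assume $U_k\ne G_k$.

Write $\tau_gF(x)=F(g^{-1}x)$ and $\partial_g=1-\tau_g$, and let $\|\cdot\|$ be the supremum norm on $G_k$. The function $g\mapsto\|\partial_gF\|$ is subadditive, and
\begin{equation}\label{conv}
\partial_h\partial_g(F*F')(x)=\int\partial_gF(y)\,(\partial_{y^{-1}hy}F')(y^{-1}x)\,d\mu_k(y).
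\end{equation}
Fix $\eta\in C_c(G)$ supported in $U$, with $0\le\eta\le1$, such that $\eta|_{G_\infty}$ is left $C$-invariant and equals $1$ on $C$. Choose $M,m>0$ with $\mu_k(U_k^3)\le M$ and $\int\eta(y^{-1})\,d\mu_k(y)\ge m$ for large $k$. If $F$ vanishes outside $U^4$ and $F(1)\ge m$, then (\ref{esc}) and subadditivity give
\begin{equation}\label{low}
|g|\le (N_0/m)\,\|\partial_gF\| .
\end{equation}

Put $\theta=m/(2MN_0)$. Since $C$ is normal in $G'$, compactness gives an open set $O\supset C$ such that $\|\partial_{y^{-1}hy}\eta\|\le\theta$ for all $k$, all $h\in O_k$ and all $y\in U^3_k$. Let $N$ be the constant of (T) for this $O$.

Fix $k$ and $\varepsilon>0$. Let $\ell_\varepsilon(g)$ be the infimum of $\sum(|g_i|+\varepsilon)$ over all factorizations $g=g_1\cdots g_n$, with $\ell_\varepsilon(1)=0$. Put
\[
D=\inf_{g\notin U}\ell_\varepsilon(g)\ge\varepsilon,\qquad
\beta(x)=\max\Bigl(0,\;1-\inf_{u\in U_k}\ell_\varepsilon(xu^{-1})/D\Bigr).
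\]
The function $\beta$ is lower semicontinuous, equals $1$ on $U_k$, and vanishes outside $U_k^2$. It satisfies $\|\partial_g\beta\|\le\ell_\varepsilon(g)/D$. The function $F=\beta*\eta$ takes values in $[0,M]$, and (\ref{low}) applies to it.

Suppose that $|g|<1/(Nn)$. Then $g^i\in O$ for $i\le n$, by (T). The identity $n\partial_g=\partial_{g^n}+\sum_{i<n}\partial_{g^i}\partial_g$ and (\ref{conv}) give
\[
\|\partial_gF\|\le M/n+M\theta\,\ell_\varepsilon(g)/D .
\]
Take $n$ as large as possible, or let $n\to\infty$ if $|g|=0$. If $|g|\ge1/N$, use instead $\|\partial_gF\|\le M$. In all cases
\[
\|\partial_gF\|\le(2MN+M\theta/D)(|g|+\varepsilon).
\]
By subadditivity, the last factor may be replaced by $\ell_\varepsilon(g)$. Then (\ref{low}) yields
\[
|g|\le\Bigl(\frac{2MNN_0}{m}+\frac1{2D}\Bigr)\ell_\varepsilon(g).
\]
Taking the infimum over $g\notin U$ gives $D\ge m/(4MNN_0)$, a bound independent of $k$ and $\varepsilon$. Letting $\varepsilon\to0$ proves (ii).

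For (iii), let $F=\beta*\beta$. By (\ref{conv}) and (i), for $g,h\in U$ we have
\[
\|\partial_h\partial_gF\|\le M(|g|+\varepsilon)(N_0|h|+\varepsilon)/D^2,
\]
and similarly with $g$ and $h$ interchanged. Moreover $\|\partial_{[g,h]}F\|=\|(\partial_g\partial_h-\partial_h\partial_g)F\|$. Apply (\ref{low}) and let $\varepsilon\to0$.
\end{proof}

\section{An open subbundle with Lie quotients}

For $n\geq 1$, the set $U(n)=\{g\in G: g,\dots,g^n\in U\}$ is an open symmetric neighborhood of the unit section. Fix an integer $n_0>2c$. Let $L$ be the open subbundle generated by $U(n_0)$, and put $H_k=\{g\in G_k:|g|=0\}$.

\subsection{Proposition.}
\emph{For large $k$, the set $H_k$ is a compact normal subgroup of $L_k$ contained in $U$, and $L_k/H_k$ is a Lie group with nilpotent group of components. The abelian subalgebras of its Lie algebra have dimension bounded independently of $k$.}

\begin{proof}
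By 3.2(i) and (ii), $H_k$ is a normal subgroup of $L_k$. By (T), an element with all its powers in $\overline U$ has all its powers in $U$. So $H_k$ is closed, hence compact. By 3.2(ii) we have $U(n_0)_kH_k\subset U$. Thus the image of $U(n_0)_k$ in $L_k/H_k$ contains no non-trivial subgroup, and $L_k/H_k$ is a Lie group.

By 3.2(iii), a $j$-fold iterated commutator of elements of $U(n_0)_k$ satisfies $|g|\le2^{-j}$. The closures of the sets $\{g:|g|\le2^{-j}\}$ are compact and decrease to $H_k$. For large $j$ they therefore map into the identity component of $L_k/H_k$. So the group of components is nilpotent.

Let $\ell(g)$ be the infimum of $\sum|g_i|$ over all factorizations of $g$. Then $|g|/c\le\ell(g)\le|g|$, and $\ell$ is a subadditive function which descends to $L_k/H_k$. Let $\mathfrak a$ be an abelian subalgebra of the Lie algebra, and let $X\in\mathfrak a$. The function $t\mapsto\ell(\exp tX)$ is subadditive. It is $O(t)$, because an initial segment of the one-parameter subgroup lies in the image of $U(n_0)_k$. Hence
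\[
\|X\|=\lim_{t\downarrow0}\ell(\exp tX)/t=\sup_{t>0}\ell(\exp tX)/t
\]
is a norm on $\mathfrak a$. We claim that
\begin{equation}\label{lin}
\|X\|\le2c\,\ell(\exp X)\qquad\text{if }\|X\|\le1/(2c).
\end{equation}
Let $X\neq0$, and let $g$ be a lift of $\exp(X/n)$ with $n$ large. Write $|g|=1/j$. Division of $j$ by $n$ gives
\[
1=|g^j|\le c\bigl((j/n)\,\ell(g^n)+n\,\ell(g)\bigr).
\]
Since $cn\ell(g)\le c\|X\|\le1/2$, we obtain $n\ell(g)\le n/j\le2c\,\ell(\exp X)$. Letting $n\to\infty$ proves (\ref{lin}).

By Riesz's lemma, there are $\dim\mathfrak a$ vectors $X_i$ of norm $1/(4c)$ with mutual distances at least $1/(4c)$. Lifts $g_i$ of the elements $\exp X_i$ lie in $U$. By (\ref{lin}), $|g_i^{-1}g_j|\ge1/(8c^2)$ for $i\ne j$. For a fixed $n_1>16c^3$, the sets $g_iU(n_1)_k$ are disjoint by 3.2(ii), and they lie in $U^2$. Comparing measures bounds $\dim\mathfrak a$.
\end{proof}

\subsection{The semisimple parts.}
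Let $\fs_k$ be the Lie algebra of the quotient of $G_k^\circ$ by its amenable radical. Conjugation defines a homomorphism on the whole group,
\[
\varphi_k:G_k\to\A(\fs_k).
\]
Its image contains the identity component, so $\varphi_k$ is open.

The group $G_k^\circ$ maps onto the identity component of $L_k/H_k$ with compact kernel. So the Lie algebra of $L_k/H_k$, modulo its radical, is $\fs_k\oplus\mathfrak c_k$ with $\mathfrak c_k$ compact semisimple. The group $L_k$ acts on this sum by $\psi_k=\varphi_k\oplus\chi_k$, where $\chi_k$ is orthogonal for the Killing form. Proposition 4.1 has two consequences.
\begin{itemize}
\item[(a)] The rank of $\fs_k\oplus\mathfrak c_k$ is bounded, hence so is its dimension. After passing to a subsequence, $\dim\fs_k=d$ and $\dim\mathfrak c_k=e$ are constant.
\item[(b)] If $Z_k=\ker\psi_k$, then $Z_k/H_k$ is solvable. Indeed, its intersection with the identity component of $L_k/H_k$ is the preimage of the center of the semisimple quotient, and the group of components is nilpotent.
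\end{itemize}

\section{Linear representations of the limit}

The next lemma allows us to choose bases in which the $\varphi_k$ are uniformly bounded.

\subsection{Lemma.}
\emph{Let $\fs$ be a semisimple real Lie algebra of dimension $d\geq1$. Let $V\subset\A(\fs)$ be a non-empty, open, symmetric, relatively compact set such that $V^2$ is covered by $K$ left translates of $V$. Then $\fs$ has a Euclidean norm for which $\|h\|\le K\sqrt d$ for all $h\in V$.}

\begin{proof}
Start with any Euclidean norm. The group $\A(\fs)$ is unimodular. Hence, for relatively compact open sets $B$ and $B'$, integration of $1_B*1_{B'}$ gives
\[
\vol(B)\,\vol(B')\le\vol(BB')\,\vol(B^{-1}B\cap B'B'^{-1}).
\]
Let $\Omega\subset\fs$ be a ball about $0$ on which $\|\mathrm{ad}\,X\|<1$. Let $B\subset V^2$ be a symmetric open neighborhood of $1$ with $B^2\subset\exp\mathrm{ad}\,\Omega$.

The exponential map is injective on matrices of spectral radius less than $\pi$. So for every $h\in\A(\fs)$,
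\[
B^2\cap hB^2h^{-1}\subset\exp\mathrm{ad}(\Omega\cap h\Omega).
\]
The set $h\Omega$ lies in a slab of width $O(1/\|h^{-1}\|)$, so the right side has volume $O(1/\|h^{-1}\|)$. Taking $B'=hBh^{-1}$, we find that $\|h^{-1}\|=O(\vol(BhB))$.

For $h\in V^n$ we have $BhB\subset V^{n+4}$, and this set has volume at most $K^{n+3}\vol(V)$. Since $V$ is symmetric, $\sup_{h\in V^n}\|h\|=O(K^n)$. Therefore
\[
\|v\|'=\sup_{n\ge0}\,\sup_{h\in V^n}K^{-n}\|hv\|
\]
is a norm, and every element of $V$ has operator norm at most $K$ for it. Replace it by the Euclidean norm given by its John ellipsoid.
\end{proof}

\subsection{Theorem.}
\emph{Let $G$ be a compactly generated bundle of groups over $\NB$. After passing to a subsequence, there are bases of the $\fs_k$ in which the graphs of the homomorphisms $\varphi_k:G_k\to\GL_d(\RR)$ converge to a closed subgroup $\tilde G_\infty\subset G_\infty\times\GL_d(\RR)$ with the following properties.}
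\begin{itemize}
\item[(i)] \emph{The $\varphi_k$ are uniformly bounded on compact subsets of $G$. The projection $\tilde G_\infty\to G_\infty$ is proper and surjective.}
\item[(ii)] \emph{The kernel of the projection $\varphi:\tilde G_\infty\to\GL_d(\RR)$ has amenable identity component.}
\end{itemize}

We allow $d=0$, in which case $\GL_d(\RR)$ is the trivial group.

\begin{proof}
Let $Q$ generate $G$ as in 1.3. Apply Lemma 5.1 to $V=\varphi_k(Q_k)$, and choose orthonormal bases. Then the $\varphi_k$ are uniformly bounded on each $Q^n$. Pass to a subsequence along which the graphs converge. Every element of $G_\infty$ is a limit of elements of the $G_k$, so (i) follows.

The kernel in (ii) is the closed subgroup $E\subset G_\infty$ of limits of sequences $g_k$ with $\varphi_k(g_k)\to1$. By Lemma 2.1, we must show that every homomorphism $\iota:\Sigma\to E$ is trivial. Suppose that $\iota$ is not trivial. Its image lies in the open subgroup $L_\infty$, and from now on we take limits in the bundle $L$.

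Pass to a subsequence along which $H_k\to H_\infty$ and $Z_k\to Z_\infty$, and along which the graphs of the $\psi_k$ converge to a subgroup $\hat L\subset L_\infty\times\GL_d(\RR)\times O(e)$. Apply Lemma 2.2 to $\iota:\Sigma\to L_\infty$ and an element $\sigma=\iota(s)$ with $s$ non-central. Let $W$ be a compact neighborhood of $\sigma$ in $L$ whose fiber $W_\infty$ lies in the neighborhood given by that lemma. We proceed in three steps.

\medskip\noindent
\emph{Step 1: each element of $\iota(\Sigma)$ is the limit of a sequence $h_k\in L_k$ with $\psi_k(h_k)\to1$.}

The group $\{(g,1,o)\in\hat L\}$ maps properly onto $E\cap L_\infty$. The kernel is a closed subgroup $C'$ of $O(e)$. The last coordinate therefore induces a homomorphism from $E\cap L_\infty$ to the compact group $N_{O(e)}(C')/C'$. This homomorphism is trivial on $\iota(\Sigma)$. Hence $(h,1,1)\in\hat L$ for all $h\in\iota(\Sigma)$, as claimed.

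\medskip\noindent
\emph{Step 2: $\iota(\Sigma)\subset Z_\infty$.}

Suppose not. By Lemma 2.2, $Z_\infty$ does not meet $W$. So $Z_k$ does not meet $W$ for large $k$, and
\[
\delta_k=\min_{g\in W_k}\|\psi_k(g)-1\|
\]
is positive. Choose $g_k\in W_k$ realizing the minimum. We may assume that $g_k\to g\in W_\infty$.

Let $N$ be the closure of the set of limits of convergent sequences $h_k\in L_k$ with $\|\psi_k(h_k)-1\|=o(\delta_k)$. Since the $\psi_k$ are bounded on compact sets, $N$ is a normal subgroup of $L_\infty$. By the definition of $\delta_k$, it does not meet the interior of $W$. In particular $\sigma\notin N$.

Now take $h\in\iota(\Sigma)$, and $h_k\to h$ as in Step 1. Then
\[
\|\psi_k([g_k,h_k])-1\|=O\bigl(\|\psi_k(g_k)-1\|\,\|\psi_k(h_k)-1\|\bigr)=o(\delta_k).
\]
So $[g,\iota(\Sigma)]\subset N$. Lemma 2.2 gives $\sigma\in N$, a contradiction.

\medskip\noindent
\emph{Step 3: $\iota(\Sigma)\not\subset Z_\infty$.}

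Suppose that $\iota(\Sigma)\subset Z_\infty$. Define closed normal subgroups of $L_k$ by
\[
Z_k^0=Z_k,\qquad Z_k^{j+1}=\overline{[Z_k^j,Z_k^j]}\,H_k .
\]
By 4.2(b) this series ends at $H_k$; we need no bound on its length. The group $H_\infty$ is compact, so it does not contain $\iota(\Sigma)$. By Lemma 2.2 it does not meet $W$. Hence, for large $k$, the group $Z_k$ meets $W$ and $H_k$ does not.

Let $j_k$ be the largest $j$ for which $Z_k^j$ meets $W$. We may assume that $Z_k^{j_k}\to N$ and $Z_k^{j_k+1}\to N'$. The normal subgroup $N$ meets $W$, so it contains $\iota(\Sigma)$. Since $[N,N]\subset N'$ and $\Sigma$ is perfect, $\sigma\in N'$. But then $Z_k^{j_k+1}$ meets $W$ for large $k$, contrary to the choice of $j_k$.

\medskip
Steps 2 and 3 contradict each other, and (ii) follows.
\end{proof}

\subsection{The bundle $\tilde G$.}
The graphs of the $\varphi_k$, together with $\tilde G_\infty$, form a closed subset $\tilde G\subset G\times\GL_d(\RR)$ which is proper over $G$. Give the graph $\tilde G_k\cong G_k$ the measure $\mu_k$. Any vague cluster point of these measures is supported on $\tilde G_\infty$ and projects to $\mu_\infty$. It is left invariant, because each element of $\tilde G_\infty$ is a limit of elements of the $\tilde G_k$. It is therefore unique.

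So $\tilde G$ is a bundle of groups with a homomorphism to $\GL_d(\RR)$. It differs from $G$ only by a compact extension of the fiber at $\infty$.

\part{Reduced $C^*$-algebras}

\section{The continuity theorem}

We write $\lambda_H$ for the left regular representation of $H$, and $\lambda$ for that of $\GL_d(\RR)$. A unitary representation of $H$ is \emph{tempered} if it is weakly contained in $\lambda_H$. We use the standard properties of induction and weak containment, and Fell's absorption principle \cite{Wi}.

\subsection{Lemma.}
\emph{Let $\varphi:H\to\GL_d(\RR)$ be a homomorphism whose kernel has amenable identity component. Then the restriction of $\lambda\circ\varphi$ to $H^\circ$ is tempered. If $H/H^\circ$ is amenable, then $\lambda\circ\varphi$ is tempered.}

\begin{proof}
Let $J$ be the closure of $\varphi(H^\circ)$, and let $R$ be its amenable radical. The image of $H^\circ$ in the semisimple group $J/R$ is a dense connected Lie subgroup. Its Lie algebra is thus an ideal, so the image is all of $J/R$.

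Let $N$ be the kernel of $H^\circ\to J/R$. By Lemma 2.1, a homomorphism $\Sigma\to N$ is trivial in $R$. It therefore lands in $\ker\varphi$, and is trivial. So $N^\circ$ is amenable. The group $N/N^\circ$ is totally disconnected and normal in the connected group $H^\circ/N^\circ$, hence abelian. Thus $N$ is amenable.

The restriction of $\lambda$ to $J$ is a multiple of $\lambda_J=\mathrm{Ind}_R^J\lambda_R$. Since $H^\circ/N=J/R$, the pullback of this representation to $H^\circ$ is induced from $N$. It is therefore tempered.

If $H/H^\circ$ is amenable, then $\pi=\lambda\circ\varphi$ is weakly contained in $\pi\otimes\lambda_{H/H^\circ}=\mathrm{Ind}_{H^\circ}^H(\pi|_{H^\circ})$, which is tempered.
\end{proof}

\subsection{The flag manifold.}
Let $B$ be the quotient of $\GL_d(\RR)$ by the subgroup of upper triangular matrices. It is compact, and the action on it is amenable \cite{AD1,ADR}. This means that there are continuous maps $\xi_i$ from $B$ to the unit sphere of $L^2(\GL_d(\RR))$ such that
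\[
\sup_{b\in B}\|\lambda(g)\xi_i(b)-\xi_i(gb)\|\to0,
\]
uniformly for $g$ in compact sets.

Let $G$ and $\tilde G$ be as in \S5, and let $A$ be a $G$-algebra. For $f\in C_c(G,A)$, let $\tilde f$ be its pullback to $\tilde G$, which again has compact support.

\subsection{Proposition.}
\emph{There is a covariant representation $(\rho,u)$ of $(A_\infty,\tilde G_\infty)$ such that, for all $f\in C_c(G,A)$,}
\[
\limsup_k\|f_k\|_r\le\bigl\|\bigl((\rho\otimes1)\rtimes(u\otimes\lambda\circ\varphi)\bigr)(\tilde f_\infty)\bigr\| .
\]

\begin{proof}
The bundle $\tilde G$ acts on $A\otimes C(B)$. For $F\in C_c(\tilde G,A\otimes C(B))$ put $q(F)=\limsup_k\|F_k\|_r$. By 5.3,
\[
q(F)\le\limsup_k\|F_k\|_{L^1}\le\|F_\infty\|_{L^1}.
\]
So $q(F)$ depends only on $F_\infty$, and $q$ extends to a continuous $C^*$-seminorm on $L^1(\tilde G_\infty,A_\infty\otimes C(B))$. It is therefore the norm in a covariant representation on some Hilbert space $\mathcal H$. This consists of a unitary representation $u$ and commuting representations $\rho$ of $A_\infty$ and $\nu$ of $C(B)$. Reduced crossed products preserve inclusions, so
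\[
\limsup_k\|f_k\|_r=q(\tilde f\otimes1)=\|(\rho\rtimes u)(\tilde f_\infty)\|.
\]

Applying $\nu$ to $\xi_i$ gives an isometry $T_i:\mathcal H\to\mathcal H\otimes L^2(\GL_d(\RR))$ with $T_i\rho(a)=(\rho(a)\otimes1)T_i$. By covariance,
\[
\|(u(g)\otimes\lambda(\varphi g))T_i-T_iu(g)\|\le\sup_b\|\lambda(\varphi g)\xi_i(b)-\xi_i(\varphi(g)b)\| .
\]
The right side tends to zero uniformly on the support of $\tilde f_\infty$. The inequality follows.
\end{proof}

\subsection{Theorem.}
\emph{Let $G$ be a bundle of groups over $X$, and let $x\in X$ be a point such that $G_x/G_x^\circ$ is amenable. For every $G$-algebra $A$, the fiber of $A\rtimes_rG$ at $x$ is $A_x\rtimes_rG_x$. In particular, for $f\in C_c(G)$ the function $y\mapsto\|f_y\|_r$ is continuous at $x$.}

\begin{proof}
By 1.2 we must prove upper semicontinuity at $x$ for each $f\in C_c(G,A)$. Choose $x_k\to x$ along which $\|f_{x_k}\|_r$ converges, and pull $G$ back to $\NB$. Replace $G$ by a compactly generated open subbundle containing the support of $f$. This changes neither the reduced norms nor the hypothesis. Pass to a subsequence as in Theorem 5.2.

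The map $\tilde G_\infty\to G_\infty$ is onto with compact kernel, so it maps identity component onto identity component. Hence the group of components of $\tilde G_\infty$ is an extension of an amenable group by a compact one, and is amenable. By Theorem 5.2(ii) and Lemma 6.1, $\lambda\circ\varphi$ is tempered. Proposition 6.3 and Fell absorption now give
\[
\lim_k\|f_k\|_r\le\bigl\|\bigl((\rho\otimes1)\rtimes(u\otimes\lambda_{\tilde G_\infty})\bigr)(\tilde f_\infty)\bigr\|\le\|\tilde f_\infty\|_r .
\]
Finally $\|\tilde f_\infty\|_r=\|f_\infty\|_r$, because $\tilde f_\infty$ is pulled back along a quotient map whose kernel is compact and acts trivially on $A_\infty$.
\end{proof}

The same argument gives information about an arbitrary limit fiber.

\subsection{Theorem.}
\emph{Let $G$ be a bundle of groups over $\NB$. Let $\pi$ be a unitary representation of $G_\infty$ such that $\|\pi(f_\infty)\|\le\liminf_k\|f_k\|_r$ for all $f\in C_c(G)$. Then the restriction of $\pi$ to $G_\infty^\circ$ is tempered.}

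\begin{proof}
The hypothesis passes to subsequences and to open subbundles, so we may assume that Theorem 5.2 applies. Apply Proposition 6.3 with trivial coefficients. It shows that $\pi$ is weakly contained in the representation of $G_\infty$ on those vectors of $u\otimes\lambda\circ\varphi$ which are fixed by the kernel of $\tilde G_\infty\to G_\infty$. By Lemma 6.1 and Fell absorption, the pullback of $\pi$ to $\tilde G_\infty^\circ$ is tempered. This group maps onto $G_\infty^\circ$ with compact kernel, and the conclusion follows.
\end{proof}

\section{Consequences}

A groupoid $G$ is \emph{exact}, in the sense of Kirchberg and Wassermann, if the functor $A\mapsto A\rtimes_rG$ preserves short exact sequences. It is \emph{inner exact} if this holds for the sequences $0\to C_0(X\setminus Z)\to C_0(X)\to C_0(Z)\to0$, with $Z$ closed and invariant.

\subsection{Corollary.}
\emph{Let $G$ be a bundle of groups over $X$ such that every $G_x/G_x^\circ$ is amenable; for example, a bundle of connected or almost connected groups. Then $G$ is exact, and $C^*_r(G)$ is a nuclear continuous field with fibers $C^*_r(G_x)$.}

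\begin{proof}
The fibers and the continuity are given by Theorem 6.4. Each $C^*_r(G_x)$ is nuclear \cite{Co}, and a $C_0(X)$-algebra with nuclear fibers is nuclear.

Let $0\to I\to A\to A/I\to0$ be an exact sequence of $G$-algebras. Each $G_x$ is exact, since connected groups and amenable groups are exact and exactness passes to extensions \cite{KW}. By Theorem 6.4, the ideal $I\rtimes_rG$ and the kernel of $A\rtimes_rG\to(A/I)\rtimes_rG$ therefore have the same image in each fiber of $A\rtimes_rG$. Two closed ideals of a $C_0(X)$-algebra with this property coincide.
\end{proof}

\subsection{Corollary.}
\emph{Let $G$ be a bundle of groups over $X$. The set of points $x$ for which $G_x^\circ$ is amenable is closed. In particular, a connected group which is a limit of amenable groups, or of totally disconnected groups, is amenable.}

\begin{proof}
Pull back along a convergent sequence of such points, and pass to a compactly generated open subbundle. In Theorem 5.2 we then have $d=0$ and $\tilde G_\infty=G_\infty$. So 5.2(ii) says that $G_\infty^\circ$ is amenable.
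\end{proof}

\subsection{Extensions of \'etale groupoids.}
Moerdijk \cite[\S2]{Mo} observed that a regular Lie groupoid, restricted to a complete transversal, is an extension of an \'etale groupoid by a bundle of connected groups. Our results apply to extensions of this form without any smoothness.

\subsection{Corollary.}
\emph{Let $\mathcal G$ be a groupoid over $X$ with a Haar system. Let $\pi:\mathcal G\to\mathcal E$ be a homomorphism to an amenable \'etale groupoid over $X$ which is the identity on $X$. If the fibers of the kernel $G$ of $\pi$ have amenable groups of components, then $\mathcal G$ is inner exact.}

\begin{proof}
The kernel $G$ is open and closed in $\mathcal G$. So it is a bundle of groups in the sense of 1.1, and $C^*_r(G)\subset C^*_r(\mathcal G)$. Let $Z\subset X$ be closed and invariant, and let $a\in C^*_r(\mathcal G)$ vanish in $C^*_r(\mathcal G|_Z)$. We must show that $a\in C^*_r(\mathcal G|_{X\setminus Z})$.

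Each $h\in C_c(\mathcal E)$ is a coefficient of the regular representation of $\mathcal E$. By Fell absorption, multiplication by $h\circ\pi$ extends to a bounded map $m_h$ on $C^*_r(\mathcal G)$, compatible with restriction to $Z$. This map is contractive if $h$ is positive definite and at most $1$ on the units. By amenability there are such functions $h_i\in C_c(\mathcal E)$ tending to $1$ uniformly on compact sets \cite{ADR}. Then $m_{h_i}(a)\to a$.

By a partition of unity, it now suffices to treat $b=m_h(a)$ with $h$ supported in an open bisection. In this case $b^*b$ lies in $C^*_r(G)$ and vanishes over $Z$. By Corollary 7.1 it lies in $C^*_r(G|_{X\setminus Z})$. Hence $b\in C^*_r(\mathcal G|_{X\setminus Z})$.
\end{proof}

\subsection{Remark.}
The hypothesis of Theorem 6.4 has to be placed on the limit fiber, as the following example of the type considered in \cite{HLS} shows. Let $F\subset\mathrm{SO}(3)$ be a non-abelian free group of finite rank, with the discrete topology. Put $G_t=\mathrm{SO}(3)$ for $t\neq0$, and $G_0=\mathfrak{so}(3)\rtimes F$. For each $\gamma\in F$, take as a chart the map sending $(t,v)$ to $\exp(tv)\gamma\in G_t$ for $t\ne0$ and $|tv|<1$, and to $(v,\gamma)\in G_0$ for $t=0$.

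This gives a smooth Hausdorff bundle over $\RR$ whose fibers for $t\neq0$ are compact and connected. For $f\ge0$ and $t\neq0$ we have $\|f_t\|_r=\int f_t$, which tends to $\int f_0$. Since $G_0$ is not amenable, $\|f_0\|_r<\int f_0$ for some such $f$.

\begin{thebibliography}{99}
\bibitem{AD1} C. Anantharaman-Delaroche, Amenability and exactness for dynamical systems and their $C^*$-algebras, \emph{Trans. Amer. Math. Soc.} 354 (2002).
\bibitem{AD2} C. Anantharaman-Delaroche, Groupoid exactness and the weak containment problem, arXiv:1605.05117.
\bibitem{ADR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monographies de L'Enseignement Math\'ematique 36, 2000.
\bibitem{Bl} \'E. Blanchard, D\'eformations de $C^*$-alg\`ebres de Hopf, \emph{Bull. Soc. Math. France} 124 (1996).
\bibitem{BGT} E. Breuillard, B. Green and T. Tao, The structure of approximate groups, \emph{Publ. Math. IH\'ES} 116 (2012).
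\bibitem{Ca} P. K. Carolino, \emph{The structure of locally compact approximate groups}, Ph.D. thesis, UCLA, 2015.
\bibitem{Co} A. Connes, Classification of injective factors, \emph{Ann. of Math.} 104 (1976).
\bibitem{HLS} N. Higson, V. Lafforgue and G. Skandalis, Counterexamples to the Baum--Connes conjecture, \emph{Geom. Funct. Anal.} 12 (2002).
\bibitem{KW} E. Kirchberg and S. Wassermann, Permanence properties of $C^*$-exact groups, \emph{Doc. Math.} 4 (1999).
\bibitem{LR} N. P. Landsman and B. Ramazan, Quantization of Poisson algebras associated to Lie algebroids, \emph{Contemp. Math.} 282 (2001); arXiv:math-ph/0001005.
\bibitem{Mo} I. Moerdijk, On the classification of regular Lie groupoids, arXiv preprint, 2002.
\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.
\bibitem{Pa} A. L. T. Paterson, \emph{Amenability}, Amer. Math. Soc., 1988.
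\bibitem{St} T. Stoiber, Spectral continuity for \'etale groupoids with the rapid decay property, arXiv:2509.24145.
\bibitem{Tao} T. Tao, \emph{Hilbert's fifth problem and related topics}, Amer. Math. Soc., 2014.
\bibitem{Wi} D. P. Williams, \emph{Crossed products of $C^*$-algebras}, Amer. Math. Soc., 2007.
\end{thebibliography}

\end{document}
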